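\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the Communication Cost of Securely Computing AND}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob each hold a bit, and Charlie is to learn the AND of the two bits with perfect security. The protocol of Feige, Kilian and Naor uses $\log 6\approx2.585$ bits between Alice and Bob and $\log 3$ bits on each of the other two links. The latter two costs are known to be optimal, but the best lower bound on the first was $1.826$. We prove that $\log 6$ is necessary under arbitrary interaction and private randomness, so that this protocol is optimal on all three links at once. For $n$ instances computed jointly, the bound $n\log 6$ holds if Charlie sends no messages, or if either of his links has minimum cost. With no restriction we obtain $n\log(3+2\sqrt2)\approx 2.543n$, which leaves a gap of less than $0.042$ bit per instance. The last bound is a case of a new single-letter converse, which is exact for a family of matching functions and asymptotically exact for integer comparison.
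\end{abstract}

\section{Introduction}

Three parties connected by private links can compute any function with perfect security against one curious party \cite{BGW,CCD}. Much less is known about how much they must communicate. A basic setting for this question gives inputs to two parties, Alice and Bob, and the output to the third, Charlie. Feige, Kilian and Naor \cite{FKN} studied its non-interactive version, in which Alice and Bob share a key and send Charlie one message each; see also \cite{AHMS}. Data, Prabhakaran and Prabhakaran \cite{DPP14,DPP16} gave general lower bounds under unrestricted interaction, using residual information \cite{WW,PP}, an inequality for interactive protocols, and changes of the input distribution. Their bounds are tight on every link for several functions, including addition in a group.

They are not tight for AND. In the protocol of \cite{FKN}, Alice sends Bob a uniform permutation $(s_0,s_1,s_2)$ of three symbols. A party whose bit is $1$ sends $s_0$ to Charlie; otherwise Alice sends $s_1$ and Bob sends $s_2$. Charlie tests whether the two symbols agree. It was shown in \cite{DPP14,DPP16} that $\log 3$ bits are needed on each of Charlie's links, but for the link between Alice and Bob the lower bound was $1.826$, against the $\log 6$ bits of the protocol. The randomness cost of AND and of related secret sharing problems has been studied since \cite{KOPRTV,ARNPP}. Secret sharing arguments alone cannot close the gap, however, since a dealer who knows both inputs can produce three secure transcripts of $\log 3$ bits each \cite{DPP14}.

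Our main result is that $\log 6$ bits are necessary, which determines the cost of one AND on all three links. We also consider $n$ instances computed jointly, that is, the intersection of two subsets of an $n$-element set. The bound $n\log 6$ persists when Charlie only listens, and also when one of his links has its minimum cost $n\log 3$. For arbitrary protocols and arbitrary $n$ we raise the lower bound from $1.826n$ to $2.543n$. We do not close the remaining gap in this last case.

The proofs introduce copies of the transcript between Alice and Bob in two ways. First, we cut their link and give each of them an independent imitation of it. The probabilities in this experiment sum to at most one, and this yields a converse for general functions. Running a protocol on independent resources is also the idea behind the converses of Tyagi and Watanabe \cite{TW} and the cut inflation of Wolfe, Spekkens and Fritz \cite{WSF}. Second, we couple executions on different inputs and resample the transcript given Charlie's view. Conditionally independent copies of this kind were used by Zhang and Yeung \cite{ZY}, and copies on two sides, as in Lemma~\ref{lem:family}, by Tian \cite{Tian}. As in \cite{DPP16}, we evaluate different terms of a bound under different input distributions.

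\section{Problem Definition}

We use the model of \cite{DPP16}. Logarithms are to base $2$, $h$ is the binary entropy function, and $U\sim V$ means that $U$ and $V$ have the same distribution.

\subsection{Protocols and Their Costs}

Let $f:\mathcal X\times\mathcal Y\to\mathcal Z$ be a surjective function on finite sets. Alice holds $x$, Bob holds $y$, and Charlie has no input.

\begin{definition}
In a protocol, the six directed links take turns in a fixed cyclic order. At each step the sender transmits a possibly empty binary string, drawn from a distribution that depends on its input and on all messages it has sent or received. With probability one, only finitely many messages are nonempty. Let $K$, $A$ and $B$ be the sequences of messages, in both directions, on the Alice--Bob, Alice--Charlie and Bob--Charlie links. Their joint law on inputs $(x,y)$ is denoted by $P_{xy}$ and is assumed to have finite entropy. The protocol is secure for $f$ if it meets two requirements.
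\begin{enumerate}
\item \textbf{Correctness:} There is a function $\psi$ such that $\psi(A,B)=f(x,y)$ almost surely under every $P_{xy}$.
\item \textbf{Privacy:} Under $P_{xy}$, the law of $(K,A)$ depends only on $x$, the law of $(K,B)$ only on $y$, and the law of $(A,B)$ only on $z=f(x,y)$.
\end{enumerate}
\end{definition}

Private coins are covered by this definition, because a party can resample them at each step given what it has seen. We write $P_z$ for the law of $(A,B)$, and call $(a,b)$ a \emph{possible view} if $P_z(a,b)>0$ for some $z$. By correctness, the laws $P_z$ have disjoint supports.

The costs of the three links are $H(K)$, $H(A)$ and $H(B)$. With prefix-free messages, they are lower bounds on the expected numbers of bits exchanged \cite{DPP16}. Computing $n$ instances jointly means running a secure protocol for the coordinatewise function $f^n$.

We make two assumptions on $f$, both taken from \cite{DPP14}. First, its rows $f(x,\cdot)$ are distinct, and so are its columns. Second, the graph that joins two rows when they share an output value is connected, and likewise for columns. Both assumptions pass from $f$ to $f^n$, and both hold in all our examples.

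\subsection{The Structure of Transcripts}

Grouping the probabilities of the messages by sender gives the usual factorization
\begin{align}
P_{xy}(k,a,b)=p_1(x,k,a)\,p_2(y,k,b)\,p_3(a,b),\label{eq:factor}
\end{align}
in which all three factors lie in $[0,1]$. The following facts are known \cite{DPP14}, and we include their short proof.

\begin{lemma}\label{lem:basic}
Every secure protocol has the following properties.
\begin{enumerate}
\item[(i)] The marginal laws of $K$, of $A$ and of $B$ do not depend on the inputs.
\item[(ii)] If $(a,b)$ is a possible view, $p_1(x,k,a)>0$ and $p_2(y,k,b)>0$, then $\psi(a,b)=f(x,y)$.
\item[(iii)] The pair $(K,A)$ determines $x$, and the pair $(K,B)$ determines $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of $K$ depends only on $x$ and also only on $y$, so it is constant. The law of $A$ depends only on $x$, and it agrees on two rows that share an output value. It is therefore constant by connectedness, and the same holds for $B$.

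In (ii) we have $p_3(a,b)>0$, so $P_{xy}(k,a,b)>0$ and correctness applies.

For (iii), suppose that $(k,a)$ has positive probability under both $x$ and $x'$. For every $y$, privacy provides a $b$ with $P_{xy}(k,a,b)>0$. Since $p_1(x',k,a)>0$, part (ii) gives $f(x',y)=f(x,y)$. Thus $x=x'$. The argument for Bob is symmetric.
\end{proof}

In particular, the three costs do not depend on an input distribution. We write $\pi$ for the law of $K$. For fixed inputs $(x,y)$, define
\begin{align}
i_1(x)=I(K;A),\qquad i_2(y)=I(K;B),\qquad c(x,y)=I(K;A,B).
\end{align}
These quantities are at most $H(A)$, $H(B)$ and $H(K)$, respectively.

\section{Lower Bounds for Unrestricted Protocols}

We first give a bound for general functions, and then evaluate it for AND and two other examples.

\subsection{A Single-Letter Converse}

\begin{theorem}\label{thm:general}
Let $(X,Y)$, $(X',Y')$ and $(X'',Y'')$ be random input pairs for $f$, with outputs $Z$, $Z'$ and $Z''$. Suppose that $X'\sim X$, $Y''\sim Y$ and $Z''\sim Z$. Then every secure protocol for $f^n$ satisfies
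\begin{align}
H(K)&\geq n\left[H(Z')+H(X'|Y',Z')+H(Y''|X'',Z'')\right],\label{eq:mainK}\\
H(A)&\geq n\left[H(Z')+H(X'|Y',Z')\right].\label{eq:mainA}
\end{align}
The same bounds hold with the roles of Alice and Bob exchanged.
\end{theorem}

Inequality (\ref{eq:mainA}) is essentially the bound of \cite{DPP16} for that link, and the new statement is (\ref{eq:mainK}). Its proof rests on two lemmas, which are proved in Appendix~\ref{app:A}. The first splits $c(x,y)$ into one term for each party. The normalization of Charlie's term is what we gain from cutting the link between Alice and Bob.

\begin{lemma}\label{lem:split}
For every secure protocol there are functions $\phi:\mathcal X\to\mathbb R$, $\gamma:\mathcal Y\to\mathbb R$ and $\omega:\mathcal Z\to(0,1]$ such that $\sum_z\omega(z)\leq1$ and, for all $x$ and $y$,
\begin{align}
c(x,y)=\phi(x)+\gamma(y)+\log\omega(f(x,y)),\qquad \phi(x)\leq i_1(x),\qquad \gamma(y)\leq i_2(y).\label{eq:split}
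\end{align}
\end{lemma}

The second lemma bounds the averages of these functions.

\begin{lemma}\label{lem:average}
For every random input pair $(X,Y)$ with output $Z$,
\begin{align}
-\E\log\omega(Z)&\geq H(Z),\label{eq:omega}\\
\E\phi(X)+\E\log\omega(Z)&\geq H(X|Y,Z),\label{eq:phi}\\
\E\gamma(Y)+\E\log\omega(Z)&\geq H(Y|X,Z).\label{eq:gamma}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to treat $n=1$, since that case can be applied to $f^n$ with i.i.d.\ input pairs. Adding (\ref{eq:omega}) and (\ref{eq:phi}) for $(X',Y')$ gives
\begin{align}
\E\phi(X')\geq H(Z')+H(X'|Y',Z').\label{eq:philower}
\end{align}
This proves (\ref{eq:mainA}), because $\phi\leq i_1\leq H(A)$. Each term in (\ref{eq:split}) depends on only one of $x$, $y$ and $z$. The matching of the marginals therefore gives
\begin{align*}
H(K)\geq\E c(X,Y)=\E\phi(X')+\left[\E\gamma(Y'')+\E\log\omega(Z'')\right].
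\end{align*}
Now apply (\ref{eq:philower}) to the first term and (\ref{eq:gamma}) to the bracket.
\end{proof}

\subsection{The Amortized Cost of AND}

\begin{theorem}\label{thm:amortized}
Every secure protocol for $n$ instances of AND satisfies
\begin{align*}
H(K)\geq n\log(3+2\sqrt2),\qquad H(A)\geq n\log3,\qquad H(B)\geq n\log3.
\end{align*}
\end{theorem}

\begin{proof}
Let $(X',Y')$ take the values $(0,0)$, $(1,0)$ and $(1,1)$ with probabilities $p$, $(1-p)/2$ and $(1-p)/2$. Then $Z'=Y'$, and hence
\begin{align}
H(Z')+H(X'|Y',Z')=H(X',Y')=h(p)+1-p.\label{eq:hp}
\end{align}
For $p=1/3$ this equals $\log3$, which recovers the known bounds on $H(A)$ and $H(B)$.

Next take $X=X'$, $Y=1-X$ and $(X'',Y'')=(0,Y)$. Both $Z$ and $Z''$ are identically $0$, and $H(Y''|X'',Z'')=h(p)$. By (\ref{eq:mainK}),
\begin{align*}
H(K)\geq n\left[2h(p)+1-p\right].
\end{align*}
At $p=\sqrt2-1$ the bracket equals $2\log(1+\sqrt2)=\log(3+2\sqrt2)$.
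\end{proof}

The terms $h(p)+1-p$ and $h(p)$ have maxima $\log3$ and $1$, which add up to $\log6$. The loss in Theorem~\ref{thm:amortized} arises because these maxima are attained at different values of $p$.

\subsection{Matching and Comparison}

This loss disappears for larger alphabets. For $q\geq3$, let $\mathcal X=\mathcal Y=\{*,1,\ldots,q-2\}$, and let $m_q(x,y)$ be $1$ if $x=y\neq*$ and $0$ otherwise. Thus each party names an item or abstains, and $m_3$ is AND.

\begin{corollary}
Let $q\geq4$ be a prime power. For every $n$, the minimum costs for $m_q^n$ are $H(K)=n\log(q(q-1))$ and $H(A)=H(B)=n\log q$, and one protocol attains all three.
\end{corollary}

\begin{proof}
Identify $1,\ldots,q-2$ with elements of $\mathbb F_q$. Alice represents $*$ by one of the two remaining elements, and Bob by the other. Alice sends Bob a uniform $(r,s)\in\mathbb F_q^{\times}\times\mathbb F_q$, and Charlie receives $rx+s$ and $ry+s$. He sees a uniform equal pair or a uniform unequal pair, according to the output. Repeating this protocol $n$ times attains the stated costs.

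For the converse, define $(X',Y')$ as follows. With probability $(q-1)/q$, let $Y'=*$ and let $X'$ be uniform on $\mathcal X$. Otherwise let $X'=Y'$ be a uniform item. Then
\[
H(Z')+H(X'|Y',Z')=h(1/q)+\tfrac{q-1}{q}\log(q-1)=\log q.
\]
Let $(X,Y)$ be $(*,*)$ with probability $1/q$, a uniform item paired with $Y=*$ with probability $1/(q(q-1))$, and a uniform pair of distinct items otherwise. The last choice requires $q\geq4$. Both $X$ and $X'$ equal $*$ with probability $1/q$ and are otherwise uniform items, so $X\sim X'$. Moreover, $Y$ is uniform on $\mathcal Y$ and $Z=0$. Taking $(X'',Y'')=(*,Y)$ gives $H(Y''|X'',Z'')=\log(q-1)$, and Theorem~\ref{thm:general} applies.
\end{proof}

For comparison of two integers, the bound is tight up to a term that vanishes as the alphabet grows.

\begin{corollary}
Let $f(x,y)=\mathbf 1[x>y]$ on $\{1,\ldots,N\}^2$, with $N\geq2$. For every $n$, the infimum of $H(K)/n$ over secure protocols for $f^n$ lies between $2\log N+1-2/(2N-1)$ and $2\log N+1$.
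\end{corollary}

\begin{proof}
Let $(X',Y')$ be uniform on the $2N-1$ pairs $(x,N)$ with $x\geq1$ and $(x,1)$ with $x\geq2$. Take $X=Y=X'$ and $(X'',Y'')=(1,Y)$. Then (\ref{eq:mainK}) gives
\[
\frac{H(K)}{n}\geq\log(2N-1)+H(X')=2\log(2N-1)-1+\frac1{2N-1}\geq2\log N+1-\frac2{2N-1},
\]
where the last step uses $\ln\frac{2N}{2N-1}\leq\frac1{2N-1}$.

The upper bound is the standard use of symmetric private information retrieval \cite{CGKS,GIKM}. Alice sends Bob uniform $r,s\in\mathbb Z_N$ and a uniform bit $\sigma$. Charlie receives $x+r$ and $y+s$. He sends a uniform matrix in $\mathbb F_2^{N\times N}$ to Alice, and the same matrix with entry $(x+r,y+s)$ flipped to Bob. Each returns $\sigma$ plus the inner product of the received matrix with the table $T(u,v)=f(u-r,v-s)$. Each matrix alone is uniform. Given the rest of Charlie's view, the two replies are uniform subject to having sum $f(x,y)$. The protocol is therefore secure.
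\end{proof}

\section{An Exact Bound for AND via Pseudo Keys}

We now return to AND and remove the loss in Theorem~\ref{thm:amortized} in three cases.

\begin{theorem}\label{thm:exact}
A secure protocol for $n$ instances of AND satisfies $H(K)\geq n\log6$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n=1$;
\item[(b)] Charlie sends only empty messages;
\item[(c)] $H(A)=n\log3$ or $H(B)=n\log3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For one AND, the protocol of Feige, Kilian and Naor minimizes the costs of all three links simultaneously, and the minimum total cost is $\log54$. For every $n$, a protocol that improves on its $n$-fold repetition between Alice and Bob must cost strictly more on both of the other links.
\end{corollary}

Case (b) allows Alice and Bob any amount of interaction and private randomness. In the rest of this section, $\phi$, $\gamma$ and $\omega$ are the functions of Lemma~\ref{lem:split} for $\mathrm{AND}^n$. We write $\bar\phi$ and $\bar\gamma$ for the uniform averages of $\phi$ and $\gamma$ over $\{0,1\}^n$.

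\subsection{Reduction to Uniform Inputs}

Let $X$ be uniform on $\{0,1\}^n$. Applying (\ref{eq:phi}) to $(X,0^n)$ and (\ref{eq:gamma}) to $(0^n,X)$ gives
\[
\bar\phi+\log\omega(0^n)\geq n,\qquad \bar\gamma+\log\omega(0^n)\geq n.
\]
If $Y$ is the bitwise complement of $X$, the output is always $0^n$. Hence
\begin{align}
H(K)\geq\E c(X,Y)=\bar\phi+\bar\gamma+\log\omega(0^n)\geq n+\max\{\bar\phi,\bar\gamma\}.\label{eq:reduce}
\end{align}
It remains to show that $\bar\phi$ or $\bar\gamma$ is at least $n\log3$.

\subsection{Compatible Families of Views}

Let $\mathcal J$ be the set of the $3^n$ input pairs $j=(u,v)$ in which no coordinate has $u_i=v_i=0$. We need views of Charlie for all these inputs on one probability space.

\begin{definition}\label{def:family}
A family of jointly distributed pairs $\Gamma=(A_j,B_j)_{j\in\mathcal J}$ is compatible if it has the following two properties.
\begin{enumerate}
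\item[(C1)] For $j=(u,v)$, the pair $(A_j,B_j)$ has law $P_{u\wedge v}$.
\item[(C2)] If $j=(u,v)$, $j'=(u',v')$ and $u_i=v'_i=1$, then almost surely $(A_j,B_{j'})$ is a possible view, and the $i$th bit of $\psi(A_j,B_{j'})$ is $1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:family}
A compatible family exists in cases (a) and (b) of Theorem~\ref{thm:exact}.
\end{lemma}

\begin{proof}
In case (a), draw $(A,B)$ from $P_1$. Independently given this pair, draw $B'$ from $P_0(\cdot\,|A)$ and $A'$ from $P_0(\cdot\,|B)$. The laws $P_0$ and $P_1$ have the same marginals by Lemma~\ref{lem:basic}(i), so both $(A,B')$ and $(A',B)$ have law $P_0$. Assign $(A,B)$, $(A,B')$ and $(A',B)$ to the inputs $(1,1)$, $(1,0)$ and $(0,1)$, respectively. The pair in (C2) is then always $(A,B)$.

In case (b), we may take $p_3(a,b)=1$ whenever all of Charlie's messages in $(a,b)$ are empty. By (\ref{eq:factor}), $A$ and $B$ are then independent given $K=k$, with laws proportional to $p_1(x,k,\cdot)$ and $p_2(y,k,\cdot)$ on such transcripts. Draw $K$ from $\pi$. Given $K$, independently draw a transcript $A^u$ for each input $u$ of Alice and a transcript $B^v$ for each input $v$ of Bob from these laws. Every pair $(A^u,B^v)$ has law $P_{u\wedge v}$. Assigning it to $j=(u,v)$ gives both properties.
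\end{proof}

\subsection{A Pseudo Key}

The transcript $K$ plays the role of a key shared by Alice and Bob. We select one view from the family, select new inputs with the same output, and draw a pseudo key that explains the view on the new inputs. The selections are arranged so that the pseudo key and the family together reveal both the selected view and the new inputs. This gives the next lemma, whose proof is in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:packing}
If a compatible family exists, then $\bar\phi+\bar\gamma\geq2n\log3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Cases (a) and (b) follow from Lemmas~\ref{lem:family} and~\ref{lem:packing} and inequality (\ref{eq:reduce}).

In case (c), suppose by symmetry that $H(A)=n\log3$. Then $\phi(x)\leq n\log3$ for every $x$. By (\ref{eq:philower}) and (\ref{eq:hp}), we also have $\E\phi(X')\geq n\log3$ when the bits of $X'$ are i.i.d.\ and equal $0$ with probability $1/3$. This distribution has full support, so $\phi$ is identically $n\log3$. Now apply (\ref{eq:reduce}).
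\end{proof}

\section{Conclusion}

Computing one AND with perfect security costs $\log6$ bits between Alice and Bob and $\log3$ bits on each of Charlie's links, however the parties interact. The same holds per instance for any number of instances if Charlie only listens. When $n\geq2$ and Charlie may send messages, we have shown only that the first cost lies between $\log(3+2\sqrt2)$ and $\log6$ per instance, and its exact value remains open. The obstacle in our proof is that transcripts from two executions need not form a possible view once Charlie has spoken. Our arguments also use exact correctness and privacy, and make no claim about statistical security.

\appendix

\section{Proofs of Lemmas~\ref{lem:split} and~\ref{lem:average}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Throughout, $k$ and $k'$ range over the support of $\pi$. By the chain rule over the steps on the Alice--Bob link,
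\[
\pi(k)=\prod_t\pi(k_t|k_{<t})=\pi_1(k)\pi_2(k),
\]
where $\pi_1$ collects the steps at which Alice sends and $\pi_2$ those at which Bob sends.

\emph{Cutting the link.} Fix $x$ and $y$. Connect Alice to a dummy in place of Bob. At each of Bob's steps, the dummy draws a message from $\pi(\cdot\,|k_{<t})$, where $k_{<t}$ is the history of its link with Alice. After a history of probability zero it sends the empty string. Connect Bob to a second, independent dummy that imitates Alice in the same way. The three real parties follow the protocol.

The probability that Alice's dummy link carries $k$, Bob's carries $k'$, and Charlie's links carry $a$ and $b$ is
\[
p_1(x,k,a)\pi_2(k)\cdot p_2(y,k',b)\pi_1(k')\cdot p_3(a,b).
\]
These events are disjoint, whether or not the experiment always terminates. Define
\[
S_1(x,a)=\sum_kp_1(x,k,a)\pi_2(k),\qquad S_2(y,b)=\sum_{k'}p_2(y,k',b)\pi_1(k').
\]
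Summing the probabilities gives
\begin{align}
\sum_{a,b}S_1(x,a)S_2(y,b)p_3(a,b)\leq1\qquad\text{for all }x,y.\label{eq:cut}
\end{align}
Also $S_1(x,a)\leq1$: it is the probability of an event in the experiment where Alice faces her dummy and Charlie's messages to her are fixed to those in $a$. Likewise $S_2(y,b)\leq1$.

\emph{Separating the three parties.} With expectations under $P_{xy}$ and $z=f(x,y)$, define
\begin{align*}
\phi_0(x)&=\E\log\frac{p_1(x,K,A)}{\pi_1(K)},&\gamma_0(y)&=\E\log\frac{p_2(y,K,B)}{\pi_2(K)},&\theta(z)&=\E\log\frac{p_3(A,B)}{P_z(A,B)},\\
\zeta_1(x)&=\E\log S_1(x,A),&\zeta_2(y)&=\E\log S_2(y,B).
\end{align*}
By privacy, each quantity depends only on its displayed argument.

All these expectations are finite. Indeed, the nonnegative variables $-\log p_1$, $-\log p_2$ and $-\log p_3$ add up to $-\log P_{xy}$, which has finite mean. The same reasoning applies to $\pi_1$ and $\pi_2$, and $P_z$ has finite entropy. Finally, $1\geq S_1(x,A)\geq p_1(x,K,A)\pi_2(K)$, and similarly for $S_2$.

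By (\ref{eq:factor}),
\begin{align}
c(x,y)=\E\log\frac{P_{xy}(K,A,B)}{\pi(K)P_z(A,B)}=\phi_0(x)+\gamma_0(y)+\theta(z).\label{eq:raw}
\end{align}
The ratio $Q(k|a)=p_1(x,k,a)\pi_2(k)/S_1(x,a)$ is a probability distribution in $k$. Nonnegativity of relative entropy therefore gives
\begin{align}
\phi_0(x)-\zeta_1(x)=\E\log\frac{Q(K|A)}{\pi(K)}\leq\E\log\frac{P_{xy}(K|A)}{\pi(K)}=i_1(x).\label{eq:i1}
\end{align}
In the same way, $\gamma_0(y)-\zeta_2(y)\leq i_2(y)$.

\emph{Normalizing.} Let $x^*$ maximize $\zeta_1$ and let $y^*$ maximize $\zeta_2$. Set
\[
\phi=\phi_0-\zeta_1(x^*),\qquad\gamma=\gamma_0-\zeta_2(y^*),\qquad\log\omega=\theta+\zeta_1(x^*)+\zeta_2(y^*).
\]
Then (\ref{eq:split}) follows from (\ref{eq:raw}), (\ref{eq:i1}) and its counterpart for Bob.

By Lemma~\ref{lem:basic}(i), the expectations $\zeta_1(x^*)$ and $\zeta_2(y^*)$ may be computed under $P_z$ for \emph{any} $z$, including values other than $f(x^*,y^*)$. Jensen's inequality now gives
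\[
\log\omega(z)=\E_{P_z}\log\frac{S_1(x^*,A)S_2(y^*,B)p_3(A,B)}{P_z(A,B)}
\leq\log\sum_{(a,b):\,P_z(a,b)>0}S_1(x^*,a)S_2(y^*,b)p_3(a,b).
\]
The supports of the $P_z$ are disjoint, so (\ref{eq:cut}) yields $\sum_z\omega(z)\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Inequality (\ref{eq:omega}) is Gibbs' inequality, since $\sum_z\omega(z)\leq1$. For (\ref{eq:gamma}), run the protocol on $(X,Y)$. Using (\ref{eq:split}) in the first step, we have
\begin{align*}
\E\gamma(Y)+\E\log\omega(Z)&\geq\E c(X,Y)-\E i_1(X)\\
&=I(K;B|A,X,Y,Z)\\
&\stackrel{(a)}{=}I(K,Y;B|A,X,Z)\\
&\geq I(Y;B|K,A,X,Z)\\
&\stackrel{(b)}{=}H(Y|K,A,X,Z)\\
&\stackrel{(c)}{=}H(Y|X,Z).
\end{align*}
Step $(a)$ holds because privacy against Charlie gives $I(Y;B|A,X,Z)=0$. Step $(b)$ is Lemma~\ref{lem:basic}(iii), and step $(c)$ is privacy against Alice. Exchanging Alice and Bob proves (\ref{eq:phi}).
\end{proof}

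\section{Proof of Lemma~\ref{lem:packing}}\label{app:B}

\begin{proof}
Let $\Gamma$ be a compatible family. Independently of $\Gamma$, draw $\Lambda=(U,V,\tilde X,\tilde Y)$, whose $n$ coordinates are i.i.d.\ with the following law:
\[
\begin{array}{c|ccccc}
(U_i,V_i)&(1,1)&(1,0)&(1,0)&(0,1)&(0,1)\\
(\tilde X_i,\tilde Y_i)&(1,1)&(0,0)&(0,1)&(0,0)&(1,0)\\ \hline
\text{probability}&1/3&1/6&1/6&1/6&1/6
\end{array}
\]
Then $J=(U,V)$ lies in $\mathcal J$, and $\tilde Z:=\tilde X\wedge\tilde Y$ equals $U\wedge V$. Each of $\tilde X$ and $\tilde Y$ is uniform on $\{0,1\}^n$, and
\begin{align}
H(\Lambda)=n\left(\log3+\tfrac23\right),\qquad H(\tilde Z)=n\left(\log3-\tfrac23\right).\label{eq:entropies}
\end{align}

Given $(\Gamma,\Lambda)$, draw the pseudo key $\tilde K$ from the conditional law of $K$ under $P_{\tilde X\tilde Y}$, given that Charlie's view is $(A_J,B_J)$. This law is defined almost surely by (C1). Given $\Lambda$, the triple $(\tilde K,A_J,B_J)$ has law $P_{\tilde X\tilde Y}$, and $\tilde K$ depends on $\Gamma$ only through $(A_J,B_J)$. In particular, $\tilde K$ has law $\pi$ for every value of $\Lambda$. Hence
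\begin{align}
I(\tilde K;\Lambda)=0,\qquad I(\tilde K;\Gamma|\Lambda)=\E c(\tilde X,\tilde Y).\label{eq:pseudo}
\end{align}

We claim that $(\tilde K,\Gamma)$ determines $\Lambda$. Fix a value $(k,(a_j,b_j)_{j\in\mathcal J})$ of positive probability. Suppose that $(j,x,y)$ and $(j',x',y')$ both have positive conditional probability, where $j=(u,v)$ and $j'=(u',v')$. Then
\begin{align}
P_{xy}(k,a_j,b_j)>0,\qquad P_{x'y'}(k,a_{j'},b_{j'})>0.\label{eq:both}
\end{align}
If $j=j'$, then Lemma~\ref{lem:basic}(iii) gives $(x,y)=(x',y')$.

Otherwise, choose a coordinate $i$ in which $j$ and $j'$ differ. After exchanging the two candidates if necessary, the pair $\big((u_i,v_i),(u'_i,v'_i)\big)$ is one of
\[
\big((1,0),(0,1)\big),\qquad\big((1,0),(1,1)\big),\qquad\big((1,1),(0,1)\big).
\]
In each case $u_i=v'_i=1$. By (C2), $(a_j,b_{j'})$ is a possible view whose output has $i$th bit $1$. By (\ref{eq:both}), we have $p_1(x,k,a_j)>0$ and $p_2(y',k,b_{j'})>0$, so Lemma~\ref{lem:basic}(ii) shows that this bit equals $x_i\wedge y'_i$. But the table gives $x_i=0$ in the first two cases and $y'_i=0$ in the third. This contradiction proves the claim.

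Combining (\ref{eq:pseudo}), the claim, and the independence of $\Lambda$ and $\Gamma$, we obtain
\[
\E c(\tilde X,\tilde Y)=I(\tilde K;\Gamma,\Lambda)\geq I(\tilde K;\Lambda|\Gamma)=H(\Lambda|\Gamma)=H(\Lambda).
\]
On the other hand, (\ref{eq:split}) and (\ref{eq:omega}) give
\[
\E c(\tilde X,\tilde Y)=\bar\phi+\bar\gamma+\E\log\omega(\tilde Z)\leq\bar\phi+\bar\gamma-H(\tilde Z).
\]
Thus $\bar\phi+\bar\gamma\geq H(\Lambda)+H(\tilde Z)$, which equals $2n\log3$ by (\ref{eq:entropies}).
\end{proof}

\end{document}
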